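\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathcal{W}_{\mathrm{TV}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mixing and Newtonian limit for the relativistic Langevin equation]
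{A short proof of mixing and of the Newtonian limit for the relativistic
Langevin equation with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duong and Nguyen proved that relativistic Langevin particles with singular
repulsion mix at every algebraic rate when the speed of light is large, and that
they approach the classical Langevin dynamics as this speed tends to infinity.
We give short proofs of both theorems. For mixing, one Lyapunov function, built
from the vector field $x\log(1+1/|x|)$, covers any number of particles. It gives
an exponential rate and needs no extra restriction on the singularity, so
logarithmic and Lennard-Jones interactions are included. The Newtonian limit
follows from a pathwise Gronwall estimate, and it holds almost surely and in all
moments for any number of particles.
\end{abstract}

\maketitle

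\section{Introduction}\label{sec:intro}

Let $N,d\ge1$. The subject of this paper is the relativistic Langevin system
\begin{equation}\label{eq:original}
\begin{aligned}
\dd q_i&=\nabla K(p_i)\,\dd t,\qquad i=1,\dots,N,\\
\dd p_i&=-\gamma\nabla K(p_i)\,\dd t-\nabla U(q_i)\,\dd t
-\sum_{j\ne i}\nabla G(q_i-q_j)\,\dd t+\sqrt{2\gamma}\,\dd W_i,
\end{aligned}
\end{equation}
for positions $q_i\in\R^d$ and momenta $p_i\in\R^d$. Here
$K(p)=c\sqrt{m^2c^2+|p|^2}$, the constants $c,m,\gamma>0$ are the speed of light,
the mass and the friction, and the $W_i$ are independent standard Brownian
motions. The potential $U$ confines the particles, and $G$ is repulsive and
singular at the origin. When $N=1$, the sum over $j$ is replaced by
$\nabla G(q_1)$, so that the particle is repelled by a fixed centre.

Duong and Nguyen \cite{DN} answered two basic questions about
\eqref{eq:original}: whether it relaxes to its Gibbs measure, and whether it
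reduces to the classical Langevin equation as $c\to\infty$. Our aim is to reach
their conclusions by a much shorter route.

\subsection{Summary of main results}
We work under the basic hypotheses (U) and (G1) of \cite{DN}, recalled in
Section~\ref{sec:assumptions}, and prove the following for every $N\ge1$.
\begin{enumerate}
\item If $c$ exceeds an explicit threshold, the law of the solution converges to
the Gibbs measure exponentially fast in total variation
(Theorem~\ref{thm:mixing}).
\item As $c\to\infty$, the solution converges to the classical one uniformly on
bounded time intervals, almost surely and in every $L^n(\P)$
(Theorem~\ref{thm:newton}).
\end{enumerate}
The first statement contains \cite[Theorem 2.4]{DN}, where the rates are
algebraic and, for $N\ge2$, a further hypothesis (G2) rules out logarithmic and
Lennard-Jones interactions. The second contains \cite[Theorem 2.6]{DN}, where
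for $N\ge2$ the convergence is in probability.

\subsection{Related literature}
The model goes back to Debbasch, Mallick and Rivet \cite{DMR}. For one particle
in a smooth potential, exponential relaxation of the related relativistic
Fokker--Planck equation is proved in \cite{AT}. The method of \cite{DN} has been
carried over to multiplicative noise \cite{DNT} and to equations with memory
\cite{BDN}, in both cases with algebraic rates in the relativistic setting. For
the classical equation with singular forces, exponential mixing was proved by
Herzog and Mattingly \cite{HM} and by Lu and Mattingly \cite{LM}.

Several of our ingredients come from earlier work. Perturbing the energy by
$\la q,p\ra$ is standard \cite{MSH}, as are exponential Lyapunov functions
\cite{RT,HM}. The pair corrector $\la q_i-q_j,p_i-p_j\ra/|q_i-q_j|$ is due to
\cite{LM}. Adding such correctors to the \emph{square} of the energy is the
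single-particle construction of \cite[Section 3.1]{DN}, which is the closest
precedent for ours. The sign of the three-particle terms, which we read off from
monotonicity, is the content of geometric inequalities in \cite{LM} and
\cite[Lemma A.1]{DN}; see \cite{FT} for related inequalities with general radial
weights. Our contribution is the choice of corrector described next and the way
it is estimated.

\subsection{Methodology of the proofs}
Write $v_i=\nabla K(p_i)$ and consider a pair corrector
$-\la h(q_i-q_j),p_i-p_j\ra$. Differentiating it along the flow produces the term
\begin{equation}\label{eq:bad}
-\big\la\nabla h(q_i-q_j)(v_i-v_j),\,p_i-p_j\big\ra.
\end{equation}
For $h(x)=x/|x|$, this is nonpositive when $v_i-v_j$ is a positive multiple of
$p_i-p_j$. Relativistic pairs do not have this property, and \eqref{eq:bad} can
then be positive and of order $1/|q_i-q_j|$. This obstruction is the reason for
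the second Lyapunov function and for (G2) in \cite{DN}. We take instead
\[
h(x)=x\log(1+1/|x|).
\]
The unbounded part of $\nabla h$ is now a \emph{positive multiple of the
identity}. Its contribution to \eqref{eq:bad} has the good sign, because
$\la v_i-v_j,p_i-p_j\ra\ge0$ by convexity of $K$. At the same time, $h$ is large
enough near the origin for the repulsive force to control the potential energy,
even when $G$ is logarithmic. One computation thus treats all $N$ and all $G$.

For the Newtonian limit, we use that the noise is additive. For a fixed Brownian
path, \eqref{eq:original} is an integral equation that depends smoothly on
$1/c^2$, and Gronwall's inequality applies near the classical trajectory. No
truncation of the potentials is needed.

Apart from basic stochastic calculus, we quote three general theorems, due to
Harris, H\"ormander and Echeverr\'ia. They are stated in
Section~\ref{sec:proof-mixing}. No result of \cite{DN} is used.

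\subsection{Organization of the paper}
Section~\ref{sec:results} gives the hypotheses and the precise statements.
Section~\ref{sec:mixing} proves mixing and Section~\ref{sec:newton} proves the
Newtonian limit. Appendix~\ref{sec:aux} contains two elementary lemmas, and
Appendix~\ref{sec:wp} proves well-posedness.

\section{Assumptions and main results}\label{sec:results}

As in \cite{DN}, we take $m=\gamma=1$ and put $\e=1/c^2$. The general case
reduces to this one, with $\e=1/(mc^2)$, by measuring $t,q,p$ in the units
$m/\gamma,\ \sqrt m/\gamma,\ \sqrt m$. We let $\e$ range over $[0,1]$, so that
$\e=0$ is the classical equation.

\subsection{Main assumptions}\label{sec:assumptions}
The following two hypotheses are in force throughout.

\smallskip\noindent\textbf{(U)} The function $U:\R^d\to[0,\infty)$ is smooth, and
for some $\lambda\ge1$ and $a_1,a_2,a_3>0$,
\begin{gather*}
a_1^{-1}|x|^{\lambda+1}-a_1\le U(x)\le a_1(1+|x|^{\lambda+1}),\\
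|\nabla U(x)|\le a_1(1+|x|^\lambda),\qquad
\la\nabla U(x),x\ra\ge a_2|x|^{\lambda+1}-a_3.
\end{gather*}

\noindent\textbf{(G1)} The function $G:\R^d\setminus\{0\}\to\R$ is smooth and
even, and tends to $+\infty$ at the origin. For some $\beta_1\ge1$,
$\beta_2\in[0,\beta_1)$, $a_4,a_6>0$ and $a_5\in\R$,
\begin{gather}
|G(x)|\le a_1(1+|x|+|x|^{-\beta_1}),\qquad
|\nabla G(x)|\le a_1(1+|x|^{-\beta_1}),\label{eq:G-growth}\\
\big|\nabla G(x)+\big(a_4|x|^{-\beta_1-1}+a_5|x|^{-\beta_2-1}\big)x\big|\le a_6.
\label{eq:G-radial}
\end{gather}

For $N\ge2$, let $\I=\{(i,j):1\le i<j\le N\}$, and write $y_{ij}=y_i-y_j$ for any
$\mathbf y=(y_1,\dots,y_N)\in\R^{Nd}$. For $N=1$, let $\I=\{(1,0)\}$ and
$y_{10}=y_1$. The configuration space is
$\D=\{\qb:q_{ij}\ne0\text{ for all }(i,j)\in\I\}$ if $d\ge2$, and any one
connected component of this set if $d=1$. Thus $\D$ is open and connected. The
phase space is $\X=\D\times\R^{Nd}$.

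With $g_i=\sqrt{1+\e|p_i|^2}$, define
\[
\Phi(\qb)=\sum_{i=1}^NU(q_i)+\sum_{\I}G(q_{ij}),\qquad
\K(\pb)=\sum_{i=1}^N\frac{|p_i|^2}{1+g_i},\qquad H=H_\e=\Phi+\K.
\]
For $\e>0$ we have $\K=\sum_i(g_i-1)/\e$, which is the kinetic energy with the
rest energy removed. The velocity $\vb=\nabla\K(\pb)$ has components
$v_i=p_i/g_i$. The system and its generator are
\begin{gather}
\dd\qb=\vb\,\dd t,\qquad
\dd\pb=-(\vb+\nabla\Phi(\qb))\,\dd t+\sqrt2\,\dd W,\label{eq:sde}\\
\L=\vb\cdot\nabla_\qb-(\vb+\nabla\Phi)\cdot\nabla_\pb+\Delta_\pb.\notag
\end{gather}

We record some immediate facts. By (G1), $G(x)\ge-C(1+|x|)$. Together with (U),
this shows that $\Phi\ge|\qb|^2/C-C$ and that $\Phi\to\infty$ at $\partial\D$.
Adding a constant to $\Phi$, we assume $\Phi\ge1$. Also
$|p_i|^2/(1+g_i)\ge|p_i|-1$. Hence $H\ge1$ has compact sublevel sets in $\X$, and
\begin{equation}\label{eq:coercive}
|\qb|^2+|\pb|\le CH,\qquad\text{with $C$ independent of $\e\in[0,1]$.}
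\end{equation}
Since $p_i=g_iv_i$ and $g_i\le1+\e H$,
\begin{equation}\label{eq:pv}
\K\le|\pb||\vb|\le(1+\e H)|\vb|^2.
\end{equation}
The Hessian of $\K$ is block diagonal, with blocks
$g_i^{-1}(I-\e v_i\otimes v_i)$, whose eigenvalues lie in
$\{g_i^{-1},g_i^{-3}\}$. Therefore
\begin{equation}\label{eq:LH}
0<\nabla^2\K\le I,\qquad \L H=\Delta\K-|\vb|^2\le Nd-|\vb|^2.
\end{equation}

\begin{proposition}\label{prop:wp}
For $\e\in[0,1]$ and $X_0\in\X$, equation \eqref{eq:sde} has a unique global
strong solution $X^\e=(\qb^\e,\pb^\e)$ in $\X$ starting at $X_0$. For all
$T,R>0$,
\begin{equation}\label{eq:tail}
\P\Big(\sup_{t\le T}H_\e(X^\e(t))\ge R\Big)\le e^{H_\e(X_0)+NdT-R}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{sec:wp}. We write $P^\e_t(X_0,\cdot)$ for the law
of $X^\e(t)$.

\subsection{Exponential and polynomial mixing}
Let $\pi^\e$ be the probability measure on $\X$ with density proportional to
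$e^{-H_\e}$, which is integrable by \eqref{eq:coercive}. Let
$\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and set
\[
\delta=\min\Big\{1,\frac{a_2}{2a_1},\frac{a_4}{4a_1}\Big\},\qquad
\e_*=\frac{\delta}{(Nd+1)(N+2)}.
\]

\begin{theorem}\label{thm:mixing}
Assume \textup{(U)} and \textup{(G1)}, and let $N\ge1$ and $0<\e\le\e_*$. Then
$\pi^\e$ is the unique invariant probability measure of \eqref{eq:sde}, and there
are $C,\alpha>0$ such that
\begin{equation}\label{eq:exp}
\TV\big(P^\e_t(X_0,\cdot),\pi^\e\big)\le Ce^{H(X_0)-\alpha t},
\qquad t\ge0,\ X_0\in\X.
\end{equation}
Moreover, for every $r>0$ there is $C_r$ such that
\begin{equation}\label{eq:poly}
\TV\big(P^\e_t(X_0,\cdot),\pi^\e\big)\le\frac{C_r}{(1+t)^r}\,H(X_0)^r,
\qquad t\ge0,\ X_0\in\X.
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{eq:poly} is \cite[Theorem 2.4]{DN}, with the explicit weight
$H^r\in C^\infty(\X;[1,\infty))$. As in that theorem, $\e$ must be small, and the
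constants may depend on $\e$ and $N$.
\end{remark}

\subsection{Newtonian limit}
Let the solutions $X^\e$, $\e\in[0,1]$, have the same initial point $X_0\in\X$
and the same Brownian motion.

\begin{theorem}\label{thm:newton}
Assume \textup{(U)} and \textup{(G1)}, and let $N\ge1$ and $T>0$. Almost surely,
$\sup_{t\le T}|X^\e(t)-X^0(t)|=O(\e)$ as $\e\to0$, with a random implied
constant. Furthermore, for every $n\ge1$,
\[
\lim_{\e\to0}\E\sup_{t\le T}|X^\e(t)-X^0(t)|^n=0.
\]
\end{theorem}

\section{Mixing of \eqref{eq:sde}}\label{sec:mixing}

In this section $\e\in(0,\e_*]$ is fixed, so that $|\vb|^2\le N/\e$ is bounded.
The notation $o(\cdot)$ refers to the limit $H\to\infty$, uniformly on $\X$.

\subsection{Lyapunov function}
Let $\ell(s)=\log(1+1/s)$, and let $h(x)=\ell(|x|)x$ with $h(0)=0$. Then $h$ is
odd, $|h|\le1$, and
\begin{equation}\label{eq:Dh}
\nabla h(x)=\ell(|x|)\,I-\frac1{1+|x|}\,\frac{x\otimes x}{|x|^2},\qquad x\ne0.
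\end{equation}
The corrector is the smooth function on $\X$ given by
\[
\psi=\la\qb,\pb\ra-\sum_\I\la h(q_{ij}),p_{ij}\ra=\la\bb(\qb),\pb\ra.
\]
Here $b_i=q_i-\sum_{k=1}^Nh(q_i-q_k)$ if $N\ge2$, and $b_1=q_1-h(q_1)$ if $N=1$.
In both cases $|b_i-q_i|\le N$.

\begin{lemma}\label{lem:corrector}
There is a constant $C$ such that, everywhere on $\X$,
\[
\textup{(a)}\quad\vb\cdot\nabla_\qb\psi\le(N+1)|\pb||\vb|,\qquad\qquad
\textup{(b)}\quad\la\bb,\nabla\Phi\ra\ge\delta\Phi-C.
\]
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:monotone} gives $\la v_{ij},p_{ij}\ra\ge0$. So the first term
of \eqref{eq:Dh} can be dropped, and the second has norm at most $1$:
\[
\vb\cdot\nabla_\qb\psi=\la\vb,\pb\ra-\sum_\I\la\nabla h(q_{ij})v_{ij},p_{ij}\ra
\le|\vb||\pb|+\sum_\I|v_{ij}||p_{ij}|.
\]
Now apply the Cauchy--Schwarz inequality and
$\sum_\I|y_{ij}|^2\le N|\mathbf y|^2$.

(b) We have
$\la\bb,\nabla\Phi\ra=\sum_i\la b_i,\nabla U(q_i)\ra+\sum_\I\la b_{ij},\nabla G(q_{ij})\ra$.
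By (U), $|b_i-q_i|\le N$ and $\delta a_1\le a_2/2$,
\begin{equation}\label{eq:U-part}
\la b_i,\nabla U(q_i)\ra-\delta U(q_i)\ge\tfrac12a_2|q_i|^{\lambda+1}-C(1+|q_i|^\lambda).
\end{equation}
Fix $(i,j)\in\I$, and put $x=q_{ij}$ and $s=|x|$, so that $|b_{ij}|\le s+2N$. We
claim that
\begin{equation}\label{eq:G-part}
\la b_{ij},\nabla G(x)\ra-\delta G(x)\ge-C(1+s).
\end{equation}
Summing \eqref{eq:U-part} and \eqref{eq:G-part} then proves (b), because
$|q_i|^{\lambda+1}$ dominates the error terms.

Choose $s_0\in(0,1)$ so small that, for $s\le s_0$, we have $\ell(s)\ge2$ and
$a_4s^{-\beta_1-1}+a_5s^{-\beta_2-1}\ge\frac12a_4s^{-\beta_1-1}$. For $s>s_0$,
\eqref{eq:G-part} follows from \eqref{eq:G-growth}. Let $s\le s_0$. If $N\ge2$,
then
\[
b_{ij}=x-\sum_{k=1}^N\big[h(q_i-q_k)-h(q_j-q_k)\big].
\]
Each bracket has a nonnegative inner product with $x=(q_i-q_k)-(q_j-q_k)$, by
Lemma~\ref{lem:monotone}, and the bracket with $k=j$ equals $h(x)$. If $N=1$,
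then $b_{ij}=x-h(x)$. In either case
$\la b_{ij},x\ra\le s^2(1-\ell(s))\le-\frac12s^2\ell(s)$, and \eqref{eq:G-radial}
yields
\[
\la b_{ij},\nabla G(x)\ra\ge\tfrac14a_4\,s^{1-\beta_1}\ell(s)-a_6(1+2N).
\]
On the other hand, integrating the gradient bound in \eqref{eq:G-growth} along
the ray from $x$ to $x/s$,
\[
G(x)\le C+a_1\int_s^1u^{-\beta_1}\,\dd u
\le C+a_1s^{1-\beta_1}\int_s^1\frac{\dd u}{u}
\le C+a_1s^{1-\beta_1}\ell(s).
\]
Since $\delta a_1\le a_4/4$, the last two displays give \eqref{eq:G-part}.
\end{proof}

By \eqref{eq:coercive}, $|\bb|\le CH^{1/2}$ and $|\psi|\le CH^{3/2}$. We can
therefore choose a constant $C_0$ such that
\[
F=H^2+\kappa\psi+C_0\ge1,\qquad\text{where }\kappa=2(Nd+1)/\delta,
\]
and we have $\sqrt F=(1+o(1))H$. Our Lyapunov function is
\[
V=\exp\big(\theta\sqrt F\big),\qquad\theta=\frac{\e}{2N}.
\]
It is smooth, its sublevel sets are compact, and $1\le V\le Ce^H$.

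\begin{lemma}\label{lem:Lyapunov}
There is $M>0$ such that $\L V\le-\frac\theta4V+M$ on $\X$.
\end{lemma}

\begin{proof}
We have $\L\psi=\vb\cdot\nabla_\qb\psi-\la\bb,\nabla\Phi\ra-\la\bb,\vb\ra$, and
the last term is $o(H)$. Use Lemma~\ref{lem:corrector} with $\Phi=H-\K$, and then
\eqref{eq:pv}, $\delta\le1$ and the boundedness of $\vb$:
\[
\L\psi\le(N+1)|\pb||\vb|+\delta\K-\delta H+o(H)
\le(N+2)\,\e H|\vb|^2-\delta H+o(H).
\]
By \eqref{eq:LH},
\[
\L H^2=2H\L H+2|\vb|^2\le2NdH-2H|\vb|^2+o(H).
\]
Since $\kappa(N+2)\e\le2$ and $\kappa\delta=2Nd+2$, these two estimates combine
to
\[
\L F\le-2H+o(H).
\]
Put $S=\sqrt F$. The square root is concave, so
\[
\L S\le\frac{\L F}{2S}\le-1+o(1),\qquad\text{while}\qquad
\nabla_\pb S=\frac{2H\vb+\kappa\bb}{2S}=\vb+o(1).
\]
As $\theta|\vb|^2\le\frac12$, we conclude that
\[
\L V=\theta V\big(\L S+\theta|\nabla_\pb S|^2\big)\le\theta V\big(-\tfrac12+o(1)\big).
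\]
Thus $\L V\le-\frac\theta4V$ outside a sublevel set of $H$, and that set is
compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixing}}\label{sec:proof-mixing}
The remaining steps are standard. We use the following results. In the last two,
$\L$ is the generator of a nonexplosive diffusion with smooth coefficients on an
open subset of a Euclidean space.

\smallskip\noindent\emph{Harris' theorem} \cite[Theorem 1.2]{HaM}. Let $P$ be a
Markov kernel with $PV\le aV+A$, where $V\ge0$, $a\in(0,1)$ and $A\ge0$. Suppose
that $P(X,\cdot)\ge\eta\nu$ for all $X\in\{V\le R\}$, where $R>2A/(1-a)$,
$\eta>0$ and $\nu$ is a probability measure. Then $P$ has a unique invariant
probability measure $\mu$, and $\TV(P^n(X,\cdot),\mu)\le C\zeta^n(1+V(X))$ for
some $C>0$ and $\zeta\in(0,1)$.

\smallskip\noindent\emph{H\"ormander's theorem} \cite{Ho,IK}. Suppose that
$\L=Y_0+\sum_{k\ge1}Y_k^2$, and that the vector fields $Y_k$ and $[Y_k,Y_0]$,
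$k\ge1$, span the whole space at every point. Then for $t>0$ the transition
kernel has a density that is jointly smooth in its two space variables.

\smallskip\noindent\emph{Echeverr\'ia's criterion} \cite{Ec},
\cite[Theorem 4.9.17]{EK}. A probability measure $\mu$ with
$\int\L f\,\dd\mu=0$ for all $f\in C_c^\infty$ is invariant.

\begin{lemma}\label{lem:minor}
For every compact $\mathcal C\subset\X$, there are $T,\eta>0$ and a probability
measure $\nu$ such that $P_T^\e(X,\cdot)\ge\eta\nu$ for all $X\in\mathcal C$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
For $f\in C_c^\infty(\X)$,
\[
e^{-H}\L f=\operatorname{div}_\qb\big(e^{-H}f\,\vb\big)
+\operatorname{div}_\pb\big(e^{-H}(\nabla_\pb f-f\nabla\Phi)\big).
\]
This has integral zero, so $\pi^\e$ is invariant. Lemma~\ref{lem:Lyapunov},
It\^o's formula and Fatou's lemma give
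\[
P_t^\e V\le e^{-\theta t/4}V+\frac{4M}\theta\big(1-e^{-\theta t/4}\big),\qquad t\ge0.
\]
Take $T$ from Lemma~\ref{lem:minor} with $\mathcal C=\{V\le9M/\theta\}$. Harris'
theorem applies to $P_T^\e$, because $2A/(1-a)=8M/\theta$. It gives uniqueness of
$\pi^\e$ and, since $V\le Ce^H$, estimate \eqref{eq:exp} for $t\in T\mathbb N$.
The left side of \eqref{eq:exp} is nonincreasing in $t$, so the estimate extends
to all $t\ge0$.

If $\alpha t\le2H(X_0)$, then $1+t\le(1+2/\alpha)H(X_0)$, and \eqref{eq:poly}
holds because $\TV\le1$. Otherwise \eqref{eq:exp} bounds the distance by
$Ce^{-\alpha t/2}$, which also gives \eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
Let $Y_0$ be the first-order part of $\L$, and let $Y_k=\partial_{p^k}$, where
$q^k,p^k$, $1\le k\le Nd$, are the scalar coordinates. Then
$[Y_k,Y_0]=\sum_l(\nabla^2\K)_{kl}(\partial_{q^l}-\partial_{p^l})$, and
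$\nabla^2\K$ is invertible. By H\"ormander's theorem, $P_1^\e$ has a jointly
continuous density, which is bounded away from zero on some product of open
balls. Hence there are an open ball $O\subset\X$, with centre $(\qb_*,\pb_*)$, a
number $\eta_1>0$ and a probability measure $\nu$ such that
$P_1^\e(X,\cdot)\ge\eta_1\nu$ for $X\in O$. By the Markov property, it suffices to
find $T$ with $\inf_{X\in\mathcal C}P_T^\e(X,O)>0$.

Cover the projection of $\mathcal C$ on $\D$ by finitely many balls in $\D$, and
join their centres to $\qb_*$ by polygonal paths in $\D$. This yields a single
$T$ with the following property: for each $X=(\qb',\pb')\in\mathcal C$, some
piecewise linear path $\phi:[0,T]\to\D$ goes from $\qb'$ to $\qb_*$ at speed at
most $1/2$. The range of $\pb\mapsto\vb(\pb)$ is $\{\max_i|v_i|<\e^{-1/2}\}$, so
$\dot\phi=\vb(\bar\pb)$ for a step function $\bar\pb$.

Choose a continuous path $\pb(\cdot)$ from $\pb'$ to $\pb_*$ that is close to
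$\bar\pb$ in $L^1(0,T)$. The map $\vb$ is $1$-Lipschitz, so
$\qb(t)=\qb'+\int_0^t\vb(\pb)\,\dd s$ is uniformly close to $\phi$. If the
approximation is good enough, then $\qb$ stays in $\D$ and
$(\qb(T),\pb(T))\in O$. The pair $(\qb,\pb)$ solves \eqref{eq:sde} with $W$
replaced by the continuous path
\[
w(t)=\frac1{\sqrt2}\Big(\pb(t)-\pb'+\int_0^t\big(\vb(\pb)+\nabla\Phi(\qb)\big)\,\dd s\Big).
\]
By Lemma~\ref{lem:stability}, there is $\rho>0$ such that, on the event
$\{\sup_{[0,T]}|W-w|<\rho\}$, every solution starting within distance $\rho$ of
$X$ lies in $O$ at time $T$. This event has positive probability. So
$P_T^\e(\cdot,O)$ is bounded away from zero near each $X\in\mathcal C$, and
compactness finishes the proof.
\end{proof}

\section{Newtonian limit of \eqref{eq:sde}}\label{sec:newton}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
For almost every Brownian path, $X^0$ exists on $[0,T]$ by
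Proposition~\ref{prop:wp}. Apply Lemma~\ref{lem:stability} to this solution,
varying only $\e$. This gives $\sup_{t\le T}|X^\e(t)-X^0(t)|=O(\e)$.

Next, $H_\e(X_0)\le H_0(X_0)$, so the tail bound \eqref{eq:tail} is uniform in
$\e$. By \eqref{eq:coercive}, $|X|\le CH_\e(X)$, also uniformly. Hence
\[
\sup_{\e\in[0,1]}\E\sup_{t\le T}|X^\e(t)|^{2n}<\infty.
\]
The variables $\sup_{t\le T}|X^\e(t)-X^0(t)|^n$ are thus bounded in $L^2(\P)$ and
tend to zero almost surely. Their expectations therefore tend to zero.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:monotone}
Both $f(x)=h(x)$ and $f(x)=x/\sqrt{1+\e|x|^2}$ satisfy
$\la f(x)-f(y),x-y\ra\ge0$ for all $x,y\in\R^d$.
\end{lemma}

\begin{proof}
Each $f(x)$ is a nonnegative multiple of $x$, and $|f(x)|$ is a nondecreasing
function of $|x|$. For $h$, the latter holds because
$(s\ell(s))'=\ell(s)-1/(1+s)\ge0$. By the Cauchy--Schwarz inequality,
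\[
\la f(x)-f(y),x-y\ra\ge\big(|f(x)|-|f(y)|\big)\big(|x|-|y|\big)\ge0.\qedhere
\]
\end{proof}

The drift $B_\e(\qb,\pb)=(\vb,-\vb-\nabla\Phi)$ is smooth on $[0,1]\times\X$. By
Picard iteration, for every continuous path $w$ with $w(0)=0$, the equation
\begin{equation}\label{eq:integral}
Z(t)=Z_0+\int_0^tB_\e(Z(s))\,\dd s+\sqrt2\,(0,w(t))
\end{equation}
has a unique maximal solution. This solution can cease to exist only by leaving
every compact subset of $\X$. Taking $w=W$ defines the maximal strong solution
$X^\e$ of \eqref{eq:sde}, simultaneously for all $\e$ and all initial points.

\begin{lemma}\label{lem:stability}
Suppose that the solution $Z$ of \eqref{eq:integral} with data $(\e,Z_0,w)$
exists on $[0,T]$. There is a constant $C$, depending on $Z$ and $T$, with the
following property. If
\[
\sigma=|\e'-\e|+|Z_0'-Z_0|+\sup_{[0,T]}|w'-w|
\]
is small enough, then the solution $Z'$ with data $(\e',Z_0',w')$ exists on
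$[0,T]$ and satisfies $\sup_{[0,T]}|Z'-Z|\le C\sigma$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that the closed $\rho$-neighbourhood $\mathcal N$ of
$Z([0,T])$ lies in $\X$. Let $L$ be a Lipschitz constant of $B$ on the compact
set $[0,1]\times\mathcal N$. Until $|Z'-Z|$ first reaches $\rho$,
\[
|Z'(t)-Z(t)|\le(\sqrt2+LT)\sigma+L\int_0^t|Z'-Z|\,\dd s.
\]
By Gronwall's inequality, $|Z'(t)-Z(t)|\le C\sigma$ up to that time, with
$C=(\sqrt2+LT)e^{LT}$. If $C\sigma<\rho$, the level $\rho$ is never reached on
$[0,T]$.
\end{proof}

\section{Well-posedness of \eqref{eq:sde}}\label{sec:wp}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
We may assume $R>H(X_0)$. Let $\tau_R$ be the first time at which $H(X^\e)$
reaches $R$. The maximal solution exists up to $\tau_R$, since $\{H\le R\}$ is
compact. By \eqref{eq:LH},
\[
\L e^H=(\L H+|\vb|^2)e^H\le Nd\,e^H.
\]
Hence $\exp\{H(X^\e(t\wedge\tau_R))-Nd\,(t\wedge\tau_R)\}$ is a supermartingale,
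and so
\[
e^{R-NdT}\,\P(\tau_R\le T)\le e^{H(X_0)}.
\]
Letting $R\to\infty$ shows that the solution is global, and the same inequality
is \eqref{eq:tail}.
\end{proof}

\end{document}
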